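\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Generalised entropy from state counting in a local lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalised horizon entropies are usually given a microscopic meaning by changing the entropy functional or the phase space measure.
We show that for a wide class of them neither change is needed.
We construct a translation-invariant lattice gas, with finitely many particle species and bounded interactions of finite range, whose Boltzmann entropy at energy $E$ is the prescribed generalised entropy of a Schwarzschild black hole of mass $E$ and area $A$, up to $O(\sqrt A\ln A)$.
The typical state is one droplet of the Schwarzschild size, and the same entropy is found in the canonical ensemble.
Tsallis entropy and the three- and four-parameter entropies, with efficiently computable parameters, admit such a description if and only if their exponent lies in $(1/2,3/2]$.
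This interval contains the whole range of Barrow entropy.
R\'enyi and Kaniadakis entropies are excluded for $A\to\infty$, but are reproduced on a finite range of areas.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Many deformations of the Bekenstein-Hawking entropy $S_\mathrm{BH}=A/4G$ \cite{Bekenstein,Hawking} are now used in black hole physics and cosmology.
Among them are Tsallis entropy, proportional to $A^\delta$ \cite{TsallisCirto}, Barrow entropy, for which $\delta=1+\Delta/2$ with $0\le\Delta\le1$ \cite{Barrow}, and the entropies based on the proposals of R\'enyi \cite{Renyi} and Kaniadakis \cite{Kaniadakis}.
They are limits of the four-parameter entropy \cite{NOP1}
\begin{align}
\label{I1}
S_\mathrm{G}=\frac1\gamma\left[\left(1+\frac{\alpha_+}{\beta}S_\mathrm{BH}\right)^{\beta}-\left(1+\frac{\alpha_-}{\beta}S_\mathrm{BH}\right)^{-\beta}\right]\, ,
\end{align}
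which for $\alpha_-=0$ is the three-parameter entropy of Ref.~\cite{NOF}.

It is natural to ask which states such an entropy counts.
Nojiri and Odintsov \cite{NO} obtained an arbitrary $S_\mathrm{G}$ from a particle system, by replacing the Gibbs functional in the micro-canonical ensemble and by weighting the phase space measure in the canonical one.
The radius of the horizon is put into that measure by hand, and the energy does not depend on it.
In Ref.~\cite{NOP2}, $S_\mathrm{G}$ was expressed through averages of powers of the logarithm of the phase space density.
Gases near a horizon have been treated with non-extensive statistics \cite{Chunaksorn,Shen}.
Jensen, Jizba and Tempesta \cite{JJT} developed the thermodynamics of Barrow scaling, with the growth of the number of states as an input.
Hamiltonian analogues of the ordinary black hole are also known, such as spins with long-range forces \cite{Oppenheim} and bosons on a sphere \cite{Dvali}.
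We know of no local Hamiltonian whose spectrum has been shown to give Barrow entropy or (\ref{I1}).

In this paper, we construct such Hamiltonians and find for which exponents they can exist.
The Hamiltonian is translation invariant, has bounded couplings of finite range, and contains no reference to the size or the energy of the system.
If $\Omega(E)$ is the number of its states with energy at most $E$, in a box whose side is at least the Schwarzschild diameter and at most a power of it, we prove that
\begin{align}
\label{I2}
\ln\Omega(E)=S_\mathrm{G}+O\left(\sqrt A\ln A\right)\, ,\qquad A=16\pi G^2E^2\, .
\end{align}
The relation between mass and size, the temperature $(dS_\mathrm{G}/dE)^{-1}$ and the negative specific heat are then derived.
For the entropy (\ref{I1}), the construction works when $1/2<\beta\le3/2$, and we show that no Hamiltonian of this kind works for any other $\beta$.

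Several ingredients are borrowed.
An energy proportional to the linear size of a droplet is the idea of the gonihedric models of Savvidy and Wegner \cite{SW}.
Computation by local rules is a standard device in tiling theory \cite{Robinson}.
Free symbols on a computed set of sites were used to prescribe the growth of the number of patterns in Refs.~\cite{HM,Meyerovitch}, where the rules cannot be broken.
Hierarchical tilings with defects were studied in Refs.~\cite{DRS,WC}.
Our new step is a bound on the entropy that a defect can release, which shows that this entropy never repays the energy of the defect.

The gas is defined in the next section.
Section~\ref{Sec3} contains the micro-canonical count, its converse and the examples.
The canonical ensemble is treated in Section~\ref{Sec4}, and the last section is a summary.

\section{Lattice gas}\label{Sec2}

In this section, we construct the gas for a given entropy and estimate how much entropy a configuration can store.

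We put $\hbar=c=k_\mathrm{B}=1$, take the cubic lattice with spacing $a=\sqrt{4G/\pi}$, and measure energies in units of $a/12G$.
A black hole of mass $E=3L$ then has diameter $La$ and $S_\mathrm{BH}=L^2$.
For $L=1,2,\dots$, we define
\begin{align}
\label{L1}
s(L)\equiv S_\mathrm{G}\big|_{S_\mathrm{BH}=L^2}\, ,\qquad g(L)\equiv\frac{s(L)}{3L}\, ,
\end{align}
and we impose the following conditions:
\begin{enumerate}
\item Monotonicity: The entropy per unit energy $g$ is positive and non-decreasing.
\item Growth: For $\eta=0$ or for $\eta=1$, there is $C_0\ge1$ such that $p(L)\equiv g(L)/L^\eta$ satisfies
\begin{align}
\label{L2}
\frac1{C_0}\le\frac{p(L')}{p(L)}\le C_0\frac{L'}{L}\qquad\mbox{for } L\le L'\, .
\end{align}
\item Computability: A multitape Turing machine, given $L$ in unary, finds in $O(L)$ steps an integer $b(L)\ge0$ with $b(L)\le g(L)/\ln2\le b(L)+2$.
\end{enumerate}
The case $\eta=0$ describes entropies between $A^{1/2}$ and $A$, and $\eta=1$ those between $A$ and $A^{3/2}$.
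Below, $C$ denotes positive constants that depend only on these data.

The entropy will be stored in spins with $q=2^\nu$ values, where $\nu$ is an integer such that $\ln q\ge32C_0\,p(1)$.
With $N(w)\equiv\lfloor b(w)/\nu\rfloor$ and $m(w)\equiv\lfloor N(w)/w^\eta\rfloor$, we have
\begin{align}
\label{L3}
g(w)-\ln(2q)\le N(w)\ln q\le g(w)\, ,\qquad m(w)\le\frac{p(w)}{\ln q}\le\frac w{32}\, .
\end{align}
The plan is that a cube of side $L$ costs one unit of energy for each of its $3L$ plane sections, and that each section holds $N(L)$ free spins.
Since the couplings are bounded, the rules that place these spins can be broken at a finite cost, and one violation might free about $L^2$ spins.
To prevent this, the spins are distributed by a binary tree in which every node checks its share against its own width.

The nodes run the following machine.
It accepts two kinds of words of length $W\ge12$, and assigns to each a \emph{label} $m$.
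The first is the \emph{root word} $\rho\rho\cdots\rho$, with label $m(W)$.
The second is a \emph{child word} $[\,1^m0^{W-m-2}\,]$, in which at least one of the two brackets is marked, provided that $m\ge1$ and
\begin{align}
\label{L4}
mW^\eta\le\lceil6C_0\rceil\left(b(W)+2\right)\, .
\end{align}
By (\ref{L3}) and (\ref{L4}), the label of every accepted word obeys
\begin{align}
\label{L5}
m\le Cp(W)\, .
\end{align}
At each of the $W$ positions, the output consists of a letter to be handed down and two flags, called leaf and star.
The letter is the blank $\emptyset$ and the flags are off, except in the following cases:
\begin{itemize}
\item If $m\ge2$, two child words of length $W'=\lfloor(W-1)/2\rfloor$ are handed down. One fills the first $W'$ positions, has label $\lfloor m/2\rfloor$ and has its left bracket marked. The other fills the last $W'$ positions, has label $\lceil m/2\rceil$ and has its right bracket marked. If the labels do not fit, the input is rejected.
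\item If $m=1$, the first position has the leaf flag.
\item For a root word and $\eta=1$, the first $N(W)-m(W)W$ positions have the star flag.
\end{itemize}
The machine needs $O(W)$ steps, because all the arithmetic can be done on numbers with $O(\ln W)$ digits.

A multitape Turing machine can be simulated by a one-dimensional nearest-neighbour cellular automaton with at most a constant slowdown \cite{Smith}.
We store a fixed number of tape squares in each cell and shift the input and the output along the row, which takes $O(W)$ further steps.
This gives an automaton with a finite set of states $\Gamma$, and an integer $r$, with the following property.
Started on $W$ cells containing a word, its leftmost cell becomes \emph{accepting} if and only if the word is accepted.
This happens within $rW/4$ steps, and from then on that cell remains accepting and all cells display the output.
The input letters belong to $\Gamma$, are not accepting and display nothing, and no state hands down $\rho$.
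For $\eta=0$, no state displays a star.

We now define the gas.
Each site has an occupation bit, and $V$ is the set of occupied sites.
For each of the three coordinate planes through it, the site also has bits $d,v_+,v_-$, a variable $u\in\Gamma\cup\{\emptyset\}$, and two spins $t_1,t_2\in\{0,\dots,q-1\}$.
We call the finite set of all site states $\Sigma$.
The state with $u=\emptyset$ and all other variables zero is the vacuum, and the remaining states are the particle species.

Consider one plane, with $x$ increasing to the right and $y$ increasing downwards, and let $U$ be the set of its sites with $u\neq\emptyset$.
A plaquette is a $2\times2$ block, and it is assigned to its upper left site.
It is a \emph{corner} of a set if it contains exactly one site of the set, which is then a \emph{corner site}.
It is \emph{bad} if it contains exactly three sites of the set, or exactly two on a diagonal.
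A \emph{bottom site} is a site of $U$ whose lower neighbour is not in $U$.
A \emph{leaf} is a corner site of $U$ that displays the leaf flag, and a \emph{star} is a bottom site that displays the star flag.
The rules at the site $(x,y)$ are as follows:
\begin{enumerate}
\item[R1.] Its plaquette is bad neither for $V$ nor for $U$.
\item[R2.] We have $d=1$ if and only if $(x,y)\in V$ and either $d(x-1,y-1)=1$, or both $(x-1,y)$ and $(x,y-1)$ are outside $V$. If $d=1$, the sites $(x+1,y)$ and $(x,y+1)$ are both in $V$ or both outside it.
\item[R3.] The value of $u$ is given by the first of the following cases that applies.
\begin{enumerate}
\item If $(x,y)\notin V$, then $u=\emptyset$.
\item If $(x,y-1)\notin V$, then $u=\rho$.
\item Let $(x,y-1)\in U$. Then $u=\emptyset$ if $(x-1,y-1)\notin U$ and $u(x,y-1)$ is accepting, or if $(x-1,y-1)\in U$ and $(x-1,y)\notin U$. Otherwise $u$ is the state of cell $x$ after $r$ steps of the automaton, started on the maximal horizontal run of $U$ through $(x,y-1)$.
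\item In the remaining case, $u$ is the letter handed down by $u(x,y-2)$, and $u=\emptyset$ if $(x,y-2)\notin U$. A marked bracket is replaced by $\emptyset$ unless $(x,y-2)$ is a corner site of $U$.
\end{enumerate}
\item[R4.] If $(x,y)$ is a bottom site and $(x-1,y)\notin U$, then $u$ is accepting.
\item[R5.] We have $v_\pm=1$ if and only if $(x,y)\in V$ and either $(x,y)$ is a leaf, or $\eta=1$ and $v_\pm(x,y\pm1)=1$.
\item[R6.] A spin vanishes unless it is \emph{free}. Here $t_1$ is free on the sites of $V$ with $v_+=1$ or $v_-=1$, and $t_2$ is free on the stars in $V$.
\end{enumerate}
A \emph{defect} is a pair of a site and a plane through it at which some rule fails.
Let $k$ be the number of defects, and let $4n_i$ be the number of corners of $V$ in the planes normal to the $i$-th axis.
The Hamiltonian is
\begin{align}
\label{L6}
H=n+Jk\, ,\qquad n\equiv n_1+n_2+n_3\, ,
\end{align}
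with a constant $J$ to be fixed below.
It is a translation-invariant sum of bounded non-negative terms of finite range, and it vanishes on the vacuum.
We consider configurations that are vacuum outside a cubic box of side $M\ge12$.

Within a plane, we regard diagonal neighbours as connected, so that a plaquette meets at most one component of a set.
The components of $U$ are called \emph{nodes}.
A component of $V$ or $U$ is \emph{clean} if no defect of its plane lies in it or next to it, and \emph{defective} otherwise.
A component without bad plaquettes is a rectangle, because a maximal horizontal run is then either repeated exactly in the adjacent row or has no neighbours there.
In general, let $Q_1$, $Q_3$ and $Q_\mathrm{D}$ count the plaquettes containing one, three and two diagonal sites of a component.
Then $Q_1-Q_3-2Q_\mathrm{D}$ is four times its Euler number \cite{Gray}, and hence is at most 4.
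A defect makes at most four components of each set defective.
Therefore, in a plane with $k'$ defects, the defective components of $V$ have at most $16k'+2k'=18k'$ corners in total, and the same holds for $U$.

We first show that a clean component of $V$ is a square of side $w\ge12$ with exactly $N(w)$ free spins, and that every such square can be filled without defects.
A clean component is a rectangle by R1.
By R2, the diagonal from its upper left site must reach the right side and the bottom together, so it is a square.
Rules R2, R3 and R5 then determine all the variables in it other than the spins.
The top row is the root word, and each later row advances the automaton by $r$ steps.
If $w<12$, the word is never accepted and R4 fails.
If $w\ge12$, the root node ends when it accepts.
After one blank row, the two words that it hands down begin two new nodes, and so on.

We must check that this tree can be completed.
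Write $m=m(w)$.
A node at depth $j\ge1$ has width $W_j=\lfloor(w+1)/2^j\rfloor-1$ and label $m_j\le\lceil m/2^j\rceil$.
It occurs only if its parent has label at least 2, which requires $2^j<2m\le w/16$.
Hence
\begin{align}
\label{L7}
W_j\ge15\, ,\qquad \frac w{2^{j+1}}\le W_j\le\frac w{2^j}\, ,\qquad m_j\le\frac{3m}{2^j}\le\frac{6mW_j}{w}\le\frac{3W_j}{16}\, .
\end{align}
Thus the label fits in the word.
Eqs.~(\ref{L2}), (\ref{L3}) and (\ref{L7}) give $m_j\le6C_0\,p(W_j)/\ln2$, which implies (\ref{L4}).
A node of width $W$ and the blank row below it take at most $W/4+3\le W/2$ rows, and $\sum_{j\ge0}W_j/2<w$, so the tree fits in the square.
All descendants of a node lie within its columns, and its two subtrees are separated by a blank column.
Therefore all the rules hold, and there are $m$ leaves in distinct columns.
For $\eta=0$ they give $m=N(w)$ free spins.
For $\eta=1$ they give $m$ full columns of free spins, and the stars bring the total to $N(w)$.

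Next we consider the defective components of $V$ in a plane with $k'$ defects.
Suppose that no lattice line parallel to an axis contains more than $\ell$ occupied sites.
We claim that these components hold at most $Ck'g(\ell)$ free spins.

A clean node is a rectangle inside $V$.
Its top row is an input word produced by R3(b) or R3(d), and its other rows follow the automaton.
By R4, the word is accepted and the bottom row displays the output.
Thus every clean node has a label, and by (\ref{L2}) and (\ref{L5}) this label is at most $Cp(\ell)$.

If the word is the root word, its first site $(x,y)$ is a corner site of $V$.
Indeed, $(x,y-1)\notin V$, since $\rho$ arises only from R3(b).
If $(x-1,y-1)$ were in $V$, its plaquette would be bad.
If $(x-1,y)$ were in $V$, R3(b) would then put it in $U$, which is impossible.

If the word is a child word, it arises from R3(d).
The sites two rows above it are then consecutive bottom sites of a single node, which we call the parent.
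The marked bracket lies below a corner site of the parent, so a node has no more clean children than corners.
If the parent is clean, the child word is a segment of its output and must be one of the two words handed down.
By induction on the label, a clean node of label $m$ and its descendants through clean nodes carry at most $m$ leaves in total.

Now take a leaf in a defective component of $V$.
It may be a corner site of a defective node, and there are at most $18k'$ such sites.
Otherwise we ascend through clean parents.
This does not leave the component of $V$, because the intermediate row in R3(d) is occupied.
We stop at a clean node that is a root or has a defective parent, and there are at most $18k'$ nodes of each kind.
Hence the number of these leaves is at most
\begin{align}
\label{L8}
18k'+36k'Cp(\ell)\le C'k'p(\ell)\, ,
\end{align}
where we used $p(\ell)\ge p(1)/C_0$.

For $\eta=0$, a free spin sits on a leaf or on a defect, and the claim follows.
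For $\eta=1$, R5 shows that a free spin $t_1$ lies in the column of one of these leaves or of a defect, and each column contains at most $\ell$ such spins.
A star in a defective component of $V$ lies either in the bottom row of one of at most $18k'$ clean roots, or in a maximal run of bottom sites of a defective node.
Such a run ends at a corner or at a bad plaquette of that node.
So these stars lie in at most $37k'$ rows, each with at most $\ell$ occupied sites.
Since $\ell\le Cg(\ell)$ for $\eta=1$, the claim follows again.

Let $B$ be $\ln q$ times the total number of free spins.
Summing over all planes, we obtain the basic inequality
\begin{align}
\label{L9}
B\le\sum_Qg(w_Q)+Kk\,g(\ell)\, .
\end{align}
Here $Q$ runs over the clean squares of $V$, $w_Q$ is the side of $Q$, and the constant $K\ge1$ does not depend on $J$.
We now fix
\begin{align}
\label{L10}
J=18C_0K\, .
\end{align}

Finally, we estimate the entropy of the variables other than the free spins.
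The \emph{record} of a configuration lists its corners of $V$ and its defects, each with the states of the four sites of the corresponding plaquette.
It has at most $4n+k$ entries.
The record determines $V$, since $(x,y)$ is occupied exactly when an odd number of the plaquettes at $x'<x$, $y'<y$ contain an odd number of occupied sites, and all such plaquettes are listed.
At the unlisted sites, R2 and R3 then determine $d$ and $u$ row by row and from left to right, R5 determines $v_\pm$, and R6 determines the spins that are not free.
Therefore $n$, $k$, $B$ and the clean squares depend only on the record, and at most $\e^B$ configurations share it.
There are at most $3(M+1)^3|\Sigma|^4$ possible entries, so that
\begin{align}
\label{L11}
\#\{\mbox{records with at most $j$ entries}\}\le D^{\,j}\, ,\qquad D\equiv\left(M|\Sigma|\right)^4\, .
\end{align}

\section{Micro-canonical description}\label{Sec3}

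In this section, we isolate the gas and count its states.
Let $\Omega(E,M)$ be the number of configurations in the box with $H\le E$.
We show that, under conditions 1--3,
\begin{align}
\label{M1}
\big|\ln\Omega(3L,M)-s(L)\big|\le48\,L\ln\left(M|\Sigma|\right)\qquad\mbox{for all } M\ge L\ge12\, .
\end{align}
This is the precise form of (\ref{I2}).

For the lower bound, we occupy a cube of side $L$ and fill its $3L$ sections without defects.
The energy is $3L$ for all values of the $3LN(L)$ free spins, so (\ref{L3}) gives
\begin{align}
\label{M2}
\ln\Omega(3L,M)\ge s(L)-3L\ln(2q)\ge s(L)-3L\ln|\Sigma|\, .
\end{align}

For the upper bound, we first show that the energy limits the size.
Let $X_i$ be the projection of $V$ on the $i$-th axis.
A plane that meets $V$ contains a defect or a clean square, and a square has four corners.
This gives the first of the inequalities
\begin{align}
\label{M3}
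|X_i|\le n_i+k\, ,\qquad w_Q\le n_i+k\qquad(i=1,2,3)\, .
\end{align}
The second follows from the first for the two axes parallel to $Q$.
For the axis normal to $Q$, we may assume $w_Q>k$.
Then one of the $w_Q$ planes that cut $Q$ perpendicularly along its rows has no defect.
In that plane the row of $Q$ belongs to a square of side at least $w_Q$, so $w_Q\le|X_i|\le n_i+k$.

Now let $H\le3L$.
Adding the three inequalities for $w_Q$, we find $3w_Q\le n+3k\le3L$.
We may also take $\ell=3L$ in (\ref{L9}), and $g(3L)\le9C_0\,g(L)$ by (\ref{L2}).
The number $n_\mathrm{c}$ of clean squares satisfies $n_\mathrm{c}\le n\le3L-Jk$.
Using (\ref{L10}), we obtain
\begin{align}
\label{M4}
s(L)-B\ge\sum_Q\left[g(L)-g(w_Q)\right]+\left(3L-Jk-n_\mathrm{c}\right)g(L)+\frac J2k\,g(L)\, .
\end{align}
Every term on the right is non-negative, so $B\le s(L)$.
A record has at most $12L$ entries, and therefore $\Omega(3L,M)\le D^{12L}\e^{s(L)}$.
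This proves (\ref{M1}).

To find the typical state, we assume in addition that
\begin{align}
\label{M5}
\limsup_{L\to\infty}\frac{g(\lfloor\lambda L\rfloor)}{g(L)}<1\qquad\mbox{for every } 0<\lambda<1\, .
\end{align}
Then $g$ grows at least like a positive power of $L$.
Let $L\to\infty$ with $\ln M=o(g(L))$, which allows boxes much larger than the black hole.
By (\ref{L11}) and (\ref{M2}), the states with $B<s(L)-52L\ln(M|\Sigma|)$ form a fraction at most $(M|\Sigma|)^{-L}$ of the total.
For all the other states, each of the three terms in (\ref{M4}) is $o(Lg(L))$.
Hence $k=o(L)$ and $n_\mathrm{c}=3L-o(L)$, and by (\ref{M5}) all but $o(L)$ of the clean squares have side $L-o(L)$.
Eq.~(\ref{M3}) and $n\le3L$ now give $n_i=L+o(L)$ and $|X_i|\le L+o(L)$.
There are at most $n_i$ clean squares normal to the $i$-th axis, so each orientation has $L-o(L)$ squares of side $L-o(L)$.
It follows that $|V|\ge L^3-o(L^3)$ and that each $X_i$ contains an interval of length $L-o(L)$.
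Since $V\subset X_1\times X_2\times X_3$, the set $V$ differs from a cube of side $L$ in $o(L^3)$ sites.
Thus the gas condenses into one droplet whose side is the Schwarzschild diameter $4GE$.

The temperature is also reproduced.
For $L'=\lfloor(1+\lambda)L\rfloor\le M$ with fixed $\lambda>0$, we have $s(L')-s(L)\ge3(L'-L)g(L)$, which dominates the error in (\ref{M1}).
Therefore
\begin{align}
\label{M6}
\frac1T\equiv\frac{\ln\Omega(3L',M)-\ln\Omega(3L,M)}{3L'-3L}=\left(1+o(1)\right)\frac{s(L')-s(L)}{3L'-3L}\, ,
\end{align}
which is the first law $dE=TdS_\mathrm{G}$ for macroscopic energy differences.
For $S_\mathrm{G}\propto A^\delta$ with $\delta>1/2$, we get $T\propto E^{1-2\delta}$, and the specific heat is negative.

Let us now ask what any other local system could achieve.
Consider a classical or quantum Hamiltonian $\sum_xh_x$ with $|\Sigma|\ge2$ states per site, where the $h_x\ge0$ are translates of one finite-range term that annihilates a product vacuum.
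We restrict it to the states that are vacuum outside a box of side $L$.
If $P_y$ projects site $y$ on the complement of the vacuum, then $h_x\le\|h_x\|\sum_yP_y$, with the sum over the support of $h_x$.
Hence $\sum_xh_x\le C_h\sum_yP_y$ for some constant $C_h\ge3$.
By the min-max principle, at least $\binom{L^3}{j}\ge L^{2j}$ levels lie at or below $3L$, where $j=\lfloor3L/C_h\rfloor$.
Since there are $|\Sigma|^{L^3}$ levels in all, we find
\begin{align}
\label{M7}
2\left\lfloor\frac{3L}{C_h}\right\rfloor\ln L\le\ln\Omega(3L,L)\le L^3\ln|\Sigma|\, .
\end{align}
So $\ln\Omega(3L,L)/s(L)\to1$ is impossible if $s(L)/(L\ln L)\to0$ or $s(L)/L^3\to\infty$.
Rescaling the box or the unit of energy by a constant does not change this conclusion.
Eq.~(\ref{M7}) also shows that the order $L\ln L$ of the error in (\ref{M1}) cannot be lowered for the whole class, which contains constant $g$.

As an example, we take the entropy (\ref{I1}) with $\alpha_+,\beta,\gamma>0$ and $\alpha_-\ge0$.
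We assume that the digits of the parameters can be computed in polynomial time, as is the case for rational and algebraic numbers.
Condition 3 then holds, since only $O(\ln L)$ digits of an elementary function are needed.
For $L\to\infty$,
\begin{align}
\label{M8}
g(L)\sim\frac1{3\gamma}\left(\frac{\alpha_+}\beta\right)^\beta L^{2\beta-1}\, ,\qquad\frac{d\ln g}{d\ln L}\to2\beta-1\, .
\end{align}
If $\beta>1/2$, then (\ref{M5}) holds, and so does condition 1 after a change of finitely many values of $g$.
Condition 2 holds with $\eta=0$ for $1/2<\beta\le1$, and with $\eta=1$ for $1\le\beta\le3/2$.
All other $\beta$ are excluded by (\ref{M7}).
Hence the three- and four-parameter entropies are asymptotically the Boltzmann entropy of a Hamiltonian in the class just described if and only if
\begin{align}
\label{M9}
\frac12<\beta\le\frac32\, .
\end{align}
The same argument applies to Tsallis entropy, with $\delta$ in place of $\beta$.
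In particular, Barrow entropy is realised for every efficiently computable $\Delta$ in $[0,1]$, and for no $\Delta>1$.
R\'enyi entropy grows like $\ln A$ and Kaniadakis entropy grows exponentially in $A$, so both are excluded for $A\to\infty$.

In applications the deformation parameters are small, and what matters is the whole crossover away from the area law.
Eq.~(\ref{M1}) describes it as well.
Let
\begin{align}
\label{M10}
S_\mathrm{G}=\Lambda F\left(\xi\right)\, ,\qquad\xi\equiv\frac{S_\mathrm{BH}}\Lambda\, ,
\end{align}
with a large integer $\Lambda$ and a fixed function $F$ computable in polynomial time.
Suppose that, for $0<\xi\le\xi_0$, the ratio $F(\xi)/\xi$ lies between two positive constants and $F(\xi)/\sqrt\xi$ is non-decreasing.
We continue $g$ as a constant beyond $L_0=\lfloor\sqrt{\xi_0\Lambda}\rfloor$.
Conditions 1--3 then hold with $\eta=0$, and $C_0$ and $q$ can be chosen independently of $\Lambda$.
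The machine consists of a fixed program and the stored numbers $\Lambda$ and $L_0$, and it uses at most $(\ln\Lambda)^{O(1)}W$ steps.
A cell of the automaton therefore holds $(\ln\Lambda)^{O(1)}$ tape squares, so $\ln|\Sigma|=(\ln\Lambda)^{O(1)}$.
For $12\le L\le L_0$ and $L\le M\le\Lambda^{O(1)}$, Eq.~(\ref{M1}) becomes
\begin{align}
\label{M11}
\ln\Omega(3L,M)=\Lambda F\left(\frac{L^2}\Lambda\right)+O\left(\sqrt\Lambda\,(\ln\Lambda)^{O(1)}\right)\, .
\end{align}
Thus one gas, which depends on $\Lambda$ but not on $L$, reproduces the entire function $F$ on this range.
We may take any finite $\xi_0$ for Kaniadakis entropy, $F=\sinh\xi$, and for the three-parameter entropy $F=(1+\xi/\beta)^\beta-1$ with any $\beta\ge1/2$.
For R\'enyi entropy, $F=\ln(1+\xi)$, the condition is $2\xi\ge(1+\xi)\ln(1+\xi)$, which allows $\xi_0=3.9$.

\section{Canonical description}\label{Sec4}

In this section, we put the same gas in contact with a heat bath.
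A system with negative specific heat has to be confined for this purpose, as is a black hole in a cavity \cite{York}, so we take $M=L$.
The partition function and the Gibbs entropy have their usual forms,
\begin{align}
\label{C1}
Z(\bar\beta)=\sum\e^{-\bar\beta H}\, ,\qquad S=\ln Z+\bar\beta\langle H\rangle\, ,
\end{align}
where $\bar\beta=1/T$ and every configuration in the box is counted once.
We assume conditions 1--3 and (\ref{M5}), and write
\begin{align}
\label{C2}
\bar\beta=\tau g(L)\, ,\qquad\theta\equiv\limsup_{L\to\infty}\frac{g(\lfloor L/2\rfloor)}{g(L)}<1\, .
\end{align}
For fixed $\tau$ and $L\to\infty$, we show that
\begin{align}
\label{C3}
&S=s(L)+O(L\ln L)\, ,\quad\langle H\rangle=3L+O\left(\frac{L\ln L}{g(L)}\right)&&\mbox{if }\theta<\tau<1\, ,\\
\label{C4}
&S\to0\, ,\quad\langle H\rangle\to0&&\mbox{if }\tau>1\, .
\end{align}

Let $n_+$ be the number of clean squares with side greater than $L/2$.
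A plane contains at most one of them, so $n_+\le3L$, and there are at most $n-n_+$ other clean squares.
Eq.~(\ref{L9}) with $\ell=L$ gives
\begin{align}
\label{C5}
B-\bar\beta H\le n_+(1-\tau)g(L)-(n-n_+)\left[\tau g(L)-g(\lfloor L/2\rfloor)\right]-k\left(\tau J-K\right)g(L)\, .
\end{align}
By (\ref{L2}) we have $\theta\ge1/(9C_0)$, so $\tau J\ge2K$ whenever $\tau>\theta$.
Hence, for $\tau$ in a compact subset of $(\theta,\infty)$ and large $L$, there is $\kappa>0$ such that
\begin{align}
\label{C6}
B-\bar\beta H\le n_+(1-\tau)g(L)-\kappa j\,g(L)\, ,\qquad j\equiv4(n-n_+)+k\, .
\end{align}
Here $j$ is a non-negative integer, and the record has at most $4n_++j$ entries.
Summing over the records with (\ref{L11}), we find
\begin{align}
\label{C7}
Z\le\sum_{n_+=0}^{3L}\left(D^4\e^{(1-\tau)g(L)}\right)^{n_+}\sum_{j=0}^\infty\left(D\e^{-\kappa g(L)}\right)^j\, .
\end{align}
Since $\ln D=O(\ln L)=o(g(L))$, the second sum tends to 1.

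For $\tau<1$, we combine (\ref{C7}) with the contribution of the cube that fills the box, and obtain
\begin{align}
\label{C8}
\ln Z=s(L)-3L\bar\beta+O(L\ln L)\, ,
\end{align}
uniformly for $\tau$ in compact subsets of $(\theta,1)$.
The function $\ln Z$ is convex in $\bar\beta$.
Its derivative $-\langle H\rangle$ therefore lies between the difference quotients taken with the steps $\pm\lambda g(L)$, where $\lambda$ is small and fixed.
This gives the energy in (\ref{C3}), and the entropy follows from (\ref{C1}).

For $\tau>1$, the first sum in (\ref{C7}) also tends to 1, while the vacuum gives $Z\ge1$.
Thus $\ln Z\to0$.
For $0<\lambda<\tau-1$, convexity gives $\bar\beta\langle H\rangle\le(\tau/\lambda)\ln Z(\bar\beta-\lambda g(L))\to0$, which proves (\ref{C4}).

Hence the energy jumps at
\begin{align}
\label{C9}
T_\mathrm{c}=\frac1{g(L)}=\frac E{S_\mathrm{G}}\, ,
\end{align}
where the free energy $E-TS_\mathrm{G}$ of the black hole changes sign, as in the Hawking-Page transition \cite{HP}.
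For $T_\mathrm{c}<T<T_\mathrm{c}/\theta$, the gas has both the mass and the generalised entropy of the black hole whose diameter is the side of the box.
For example, the entropy (\ref{I1}) in the range (\ref{M9}) has $\theta=2^{1-2\beta}$, and Barrow entropy has $\theta=2^{-1-\Delta}$.

\section{Summary}\label{Sec5}

We have obtained generalised entropy by ordinary state counting in a gas with bounded short-range interactions.
In the micro-canonical description, one Hamiltonian gives the entropy, the temperature and the size of the black hole at all large energies.
In the canonical description, it gives the same entropy and mass above a first-order transition.
For the three- and four-parameter entropies, such a Hamiltonian exists precisely when $1/2<\beta\le3/2$, so the largest Barrow exponent $\Delta=1$ is also the largest that such a system allows.
Entropies outside this interval can still be realised on a finite range of areas, under the conditions stated below (\ref{M10}).

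The gas is designed for this purpose and is not a model of gravity.
It has only the translation symmetry of the lattice, its droplets are cubes, and their vanishing surface tension is finely tuned.
We have not considered its dynamics.
The result shows that generalised entropy does not by itself require non-extensive statistics, a deformed measure or long-range forces.
Whether a rotation-invariant quantum system can have the same spectrum remains open.

\end{document}
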